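\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\sc #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\py}{\mathbf{P}}
\newcommand{\ey}{\mathbf{E}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\dof}[1]{\textbf{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Hard Sphere Percolation Is Not Local}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cotar, Holroyd and Revelle showed that in high dimension one can centre
non-overlapping spheres at the points of a Poisson process, in a
translation-invariant way, so that an infinite cluster of touching spheres
appears. We prove that no finitary rule can do this, in any dimension
$d\ge2$, for the Poisson process or for any other stationary process with
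correlation functions, Gaussian zeros included. For Poisson centres we also
determine how non-local the radii must be. A window of volume $V$ reveals at
most $O(V)$ binary digits of a typical radius in an infinite cluster, and in
high dimension there is a deterministic percolating rule for which it reveals
$V/(\log V)^{O(1)}$ digits.
\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $\Pi$ be a stationary simple point process on $\rd$,
viewed as a random set. A \dof{hard sphere process} $\Lambda$ with
\dof{centre process} $\Pi$ attaches a random radius $r_x\ge0$ to each
$x\in\Pi$ so that, almost surely,
$$r_x+r_y\le|x-y|\quad\text{for all distinct }x,y\in\Pi.$$
Two spheres \dof{touch} if equality holds. The components of the graph of
touching pairs are the \dof{clusters}, and $\Lambda$ \dof{percolates} if some
cluster is infinite. (Only finitely many spheres can meet a bounded set. So
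the graph is locally finite, and percolation means that the union of the
closed balls has an unbounded component.) We call $\Lambda$ \dof{invariant}
if its law is unchanged by translations, and \dof{Poisson} if $\Pi$ is a
homogeneous Poisson process. In the Poisson case we fix the intensity
$\lambda$ so that the open ball $B(x,L)$ contains $L^d$ points on average.

The \dof{window} of radius $L$ at $x$ is the configuration
$$\Pi_{x,L}=(\Pi-x)\cap B(0,L).$$
We say that $\Lambda$ is a \dof{factor} of $\Pi$ if $r_x=F(\Pi-x)$ for some
measurable $F$. A factor is \dof{finitary} if there are measurable functions
$f_1,f_2,\ldots$ such that, almost surely, each $x\in\Pi$ satisfies
$r_x=f_L(\Pi_{x,L})$ for some $L$. This covers every rule that settles each
radius after inspecting a finite random neighbourhood, however large; such
rules are also called stabilizing.

Call $\Pi$ \dof{absolutely continuous} if it has finite intensity and all its
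factorial moment measures have densities. Examples are the Poisson process,
the Ginibre process and the zero set of the Gaussian entire function; see
\cite{hkpv} for the last two. Here is our main theorem.

\begin{thm}\label{main}
Let $d\ge2$ and let $\Pi$ be absolutely continuous. Any hard sphere process
that is a finitary factor of $\Pi$ almost surely fails to percolate.
\end{thm}

H\"aggstr\"om and Meester \cite{hm} proved that the lily-pond model, in which
spheres expand at equal speed from the Poisson points and freeze on contact,
has only finite clusters. They asked whether any invariant Poisson hard
sphere process percolates. Absence of percolation has since been established
for a succession of models in which grains grow until they are stopped
\cite{dl,el,cdl,cdg}. Those proofs use the stopping mechanism.
Theorem~\ref{main} shows that, for spheres, locality alone is enough. It
contains the lily-pond theorem, because the lily-pond radii are stabilizing
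\cite{lp}.

Cotar, Holroyd and Revelle \cite{chr} answered the question of \cite{hm}
affirmatively for $d\ge45$, by taking a weak limit of random translates of a
non-invariant process. They asked whether percolation is possible in lower
dimensions, and especially in the plane; whether the radii can be a
deterministic function of the Poisson process; and what happens for other
centre processes such as Gaussian zeros. For finitary rules,
Theorem~\ref{main} answers all three questions in the negative. It does not
decide whether some non-local choice of radii percolates in the plane, and we
leave that open.

One may hope that the radii can at least be approximated locally to very high
accuracy. Our second result limits the accuracy, and it applies to every
invariant Poisson hard sphere process, factor or not. Write $\py^0$ for the
Palm measure, under which there is a centre at the origin $0$, and
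$\mathcal C_0$ for the cluster of $0$.

\begin{thm}\label{digits}
For each $d\ge2$ there is a constant $C(d)$ such that, for any invariant
Poisson hard sphere process, any measurable $f$, any $L\ge1$ and any integer
$n\ge2$,
$$\py^0\Big(|\mathcal C_0|\ge n,\ \ |r_0-f(\Pi_{0,L})|\le2^{-n}\Big)
\le C(d)\,\frac{L^d+\log n}{n}.$$
\end{thm}

Thus, to find $n$ binary digits of the radius for a positive proportion of
the spheres in infinite clusters, one must look at a number of points at
least proportional to $n$. Up to logarithms, this is the true rate.

\begin{thm}\label{sharp}
For all sufficiently large $d$ there is a Poisson hard sphere process which
is a factor of its centres, percolates almost surely, and has the following
property. There are measurable functions $f_L$ such that almost surely, for
each $x\in\Pi$ and all sufficiently large $L$,
$$|r_x-f_L(\Pi_{x,L})|\le2^{-n(L)},\qquad\text{where}\quad
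n(L)=\frac{L^d}{(\log L)^{10d}}.$$
\end{thm}

By Theorem~\ref{digits}, no function with $n(L)/L^d\to\infty$ could appear
here, in any dimension. So in high dimension the deterministic rule asked for
in \cite{chr} can be taken nearly as local as Theorem~\ref{digits} allows,
although it can never be finitary.

The obstruction comes from the rigidity of touching spheres. The radii at the
two ends of a chain determine an alternating sum of the distances along it,
and that sum changes when any intermediate centre moves. Hence two radii that
are computed locally cannot be joined by a chain that leaves their windows.
An approximate version of this remains true for chains with fewer than $cn$
steps, when the radii are known to $n$ digits. Mass transport then shows that
such spheres are rare in large clusters.

The construction exploits the one loophole: a much longer chain can match $n$
digits, if it is chosen from exponentially many alternatives. We build finite
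clusters inside cubes of increasing size. Each is attached to the next
through a chain that fills a substantial part of its cube, so that attaching
it changes its radii only minutely. As in \cite{chr}, the centres are tied to
a subdivided lattice and controlled by a comparison with percolation. The
choice among alternatives adapts Lueker's argument for random subset sums
\cite{lueker,dacunha}. Nested cells are a standard way of building factors;
see for example \cite{hp}.

Section~\ref{obstruction} proves Theorems~\ref{main} and~\ref{digits}.
Section~\ref{construction} describes the process of Theorem~\ref{sharp}, and
Section~\ref{proof} verifies its properties. The letters $c,C$ denote
positive constants that may depend on $d$ and may change between appearances.

\section{Obstruction}\label{obstruction}

A \dof{chain} is a sequence $x_0,\ldots,x_m$ of distinct centres in which
consecutive spheres touch. For any sequence of points put
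$$A(x_0,\ldots,x_m)=\sum_{i=1}^m(-1)^{m-i}|x_i-x_{i-1}|.$$
By induction, along a chain we have
\begin{equation}\label{alt}
r_{x_m}-(-1)^mr_{x_0}=A(x_0,\ldots,x_m).
\end{equation}
An interior point $x_j$ enters $A$ only through the term
$\pm(|x_j-x_{j-1}|-|x_j-x_{j+1}|)$.

We use the multivariate Mecke formula \cite{lpbook}, and the mass transport
principle (see \cite{blps}) in the following form. If $\Lambda$ is invariant
with finite intensity, and $x$ sends mass $t(x,y)\ge0$ to $y$ according to a
translation-equivariant function of $\Lambda$, then
\begin{equation}\label{mtp}
\ey^0\sum_{y\in\Pi}t(0,y)=\ey^0\sum_{y\in\Pi}t(y,0).
\end{equation}

\subsection*{Exact formulae}

Theorem~\ref{main} follows from a stronger statement, in which a radius may
use any finitely many points, selected in any way.

\begin{thm}\label{formula}
Let $d\ge2$, and let $\Lambda$ be an invariant hard sphere process whose
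centre process is absolutely continuous. Let $k\ge0$ and let
$f:(\rd)^k\to\mathbb R$ be measurable. Almost surely, no centre $x$ in an
infinite cluster satisfies
\begin{equation}\label{form}
r_x=f(y_1-x,\ldots,y_k-x)\quad\text{for some }y_1,\ldots,y_k\in\Pi.
\end{equation}
\end{thm}

\begin{pf}
Let $S$ be the set of centres satisfying (\ref{form}). Suppose that
$x_0,\ldots,x_m$ is a chain with more than $2k$ interior points, and that
$x_0,x_m\in S$, with witnesses $(y_i)$ and $(y_i')$ respectively. Then some
interior point $x_j$ is not a witness, and by (\ref{alt}),
\begin{equation}\label{relation}
f(y_1'-x_m,\ldots,y_k'-x_m)-(-1)^mf(y_1-x_0,\ldots,y_k-x_0)=A(x_0,\ldots,x_m).
\end{equation}
Fix $m$, $j$ and the pattern of coincidences among the points $x_i,y_i,y_i'$,
and regard (\ref{relation}) as a condition on a tuple of distinct points of
$\rd$. Once the other points are fixed, it confines $x_j$ to a level set of
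$z\mapsto|z-x_{j-1}|-|z-x_{j+1}|$. Such a level set is empty, a half-line, a
hyperplane or a sheet of a hyperboloid, and so is null. By Fubini's theorem
the tuples satisfying (\ref{relation}) form a null set, and by absolute
continuity $\Pi$ almost surely contains none of them.

There are countably many choices of $m$, $j$ and the pattern. So almost
surely any two points of $S$ in the same cluster are at graph distance at
most $2k+1$, and each cluster contains only finitely many points of $S$. In
each infinite cluster that meets $S$, let every centre send unit mass,
divided equally among these finitely many points. Each of them receives
infinite mass. By (\ref{mtp}), there is almost surely no such cluster.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
On windows with $k$ points besides the origin, $f_L$ is a measurable function
of $k$ vectors. Apply Theorem~\ref{formula} to each of these countably many
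functions.
\end{pf}

\paragraph{Remark -- algebraic radii.}
The real roots of a polynomial are measurable functions of its coefficients.
So under the hypotheses of Theorem~\ref{formula}, every radius in an infinite
cluster is transcendental over the field generated by the coordinates of all
differences of centres. Invariance is essential: in the non-invariant
percolating process of \cite{chr}, all radii are algebraic over that field.

\subsection*{Volume bound}

\begin{lemma}\label{level}
Let $T\ge1$ and $0<\epsilon\le1$, and let $J(s)$ be an interval of length
$\epsilon$ depending measurably on $s\in\rd$. The pairs $(s,y)\in\rd\times\rd$
with
$$|s|,\,|y|,\,|y-s|\le T\qquad\text{and}\qquad|y|-|y-s|\in J(s)$$
form a set of measure at most $CT^{2d+2}\epsilon^{1/4}$.
\end{lemma}

\begin{pf}
Put $\eta=\epsilon^{1/4}$. The pairs with $|s|<\eta$, or with $y$ within
distance $\eta$ of the line $\mathbb Rs$, have measure at most $CT^{2d}\eta$.
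Now fix $s$ with $|s|\ge\eta$, and let $y$ move along a line parallel to $s$
at distance $\rho\ge\eta$ from $\mathbb Rs$, with coordinate $t$ in the
direction of $s$. The conditions $|y|,|y-s|\le T$ define an interval, on
which
$$\frac{d}{dt}\big(|y|-|y-s|\big)
=\int_{t-|s|}^t\frac{\rho^2}{(\tau^2+\rho^2)^{3/2}}\,d\tau\ge\frac{\eta^3}{T^3}.$$
So this line contributes length at most $\epsilon T^3/\eta^3=\eta T^3$.
Integrate over the lines and over $s$.
\end{pf}

\subsection*{Long chains and coincidences}

For the rest of this section we are in the setting of Theorem~\ref{digits}.
Write $\hat r_x=f(\Pi_{x,L})$. The \dof{length} of a sequence
$x_0,\ldots,x_m$ is $\sum_i|x_i-x_{i-1}|$.

\begin{lemma}\label{long}
There is $\kappa=\kappa(d)\ge1$ such that, for each integer $M\ge1$, the
$\py^0$-probability that some chain from $0$ with at most $M$ steps has
length greater than $\kappa M$ is at most $e^{-M}$.
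\end{lemma}

\begin{pf}
Let $u_i=x_i-x_{i-1}$. One end of the $i$th step has radius at least
$|u_i|/2$, so the ball $D_i$ of radius $|u_i|/2$ about that end contains no
other centre. The balls $D_i$ with $i$ odd lie in distinct spheres and so are
disjoint, and the same holds for $i$ even. One of these two families has
total Poisson mass at least $\frac12\sum_i(|u_i|/2)^d$. Sum over the choices
of ends, and bound the indicator that the length exceeds $\kappa M$ by
$\exp(\sum_i|u_i|-\kappa M)$. By the Mecke formula the probability is at most
$$e^{-\kappa M}\sum_{m=1}^M\Big(2\lambda\int_{\rd}
e^{|u|-\frac12(|u|/2)^d}\,du\Big)^m.$$
The integral is finite since $d\ge2$, so a large $\kappa$ will do.
\end{pf}

Call a sequence $x_0,\ldots,x_m$ of distinct points of $\Pi$ a
\dof{coincidence} if $m\le M$, its length is at most $\kappa M$, some interior
point $x_j$ lies outside $B(x_0,L)\cup B(x_m,L)$, and
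\begin{equation}\label{near}
\big|\hat r_{x_m}-(-1)^m\hat r_{x_0}-A(x_0,\ldots,x_m)\big|\le2^{1-n}.
\end{equation}
This is a property of $\Pi$ alone.

\begin{lemma}\label{coincidence}
There is $c_0=c_0(d)\in(0,1)$ such that, if $M=\lfloor c_0n\rfloor\ge2$, the
$\py^0$-probability that a coincidence starts at $0$ is at most $e^{-M}$.
\end{lemma}

\begin{pf}
Fix $m$ and $j$, put $T=\kappa M$, and apply the Mecke formula. As variables
of integration take the increments $u_i=x_i-x_{i-1}$ for $i\ne j,j+1$,
together with $s=x_{j+1}-x_{j-1}$ and $y=x_j-x_{j-1}$. While $x_j$ stays
outside the two windows, $\hat r_{x_0}$ and $\hat r_{x_m}$ do not depend on
$y$. So, given the Poisson process and the $u_i$, condition (\ref{near})
places $|y|-|y-s|$ in an interval $J(s)$ of length $2^{2-n}$. By
Lemma~\ref{level} the integral over $(s,y)$ is at most $CT^{2d+2}2^{-n/4}$.
The increments with $\sum|u_i|\le T$ have measure at most
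$e^T(\int e^{-|u|}du)^{m-2}$. Summing over $m$ and $j$, the expected number
of coincidences from $0$ is at most $K^M2^{-n/4}$, where $K$ depends only on
$d$. This is at most $e^{-M}$ if $c_0$ is small.
\end{pf}

\subsection*{Proof of Theorem~\ref{digits}}

We may assume that $n$ is large. We may also assume that $L^d\ge\log n$,
since a function of a window is a function of any larger window. Let
$M=\lfloor c_0n\rfloor$. Call a centre $x$ \dof{regular} if
\begin{enumerate}
\item every chain from $x$ with at most $M$ steps has length at most
$\kappa M$;
\item no coincidence starts at $x$;
\item there is another centre in $B(x,L)$, and there are at most $3(4L)^d$
other centres in $B(x,4L)$.
\end{enumerate}
By Lemmas~\ref{long} and~\ref{coincidence} and the usual Poisson tail bound,
$0$ fails to be regular with probability at most
$2e^{-M}+2e^{-L^d}\le C/n$.

Let $S$ be the set of regular centres $x$ that lie in clusters of size at
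least $n$ and satisfy $|r_x-\hat r_x|\le2^{-n}$. We claim that if $x,x'\in S$
are joined by a chain of at most $M$ steps, then $|x-x'|<4L$. Indeed, the
chain has length at most $\kappa M$, and it satisfies (\ref{near}) by
(\ref{alt}). As it is not a coincidence, all its points lie in
$B(x,L)\cup B(x',L)$, so one of its steps goes from the first ball to the
second. Every centre in $B(x,L)$ has another centre within distance $L$: this
is $x$ for the others, and is provided by (iii) for $x$ itself. So all these
centres have radius less than $L$. The same holds in $B(x',L)$, so the step
has length less than $2L$, and the claim follows.

Now let each $x\in S$ send unit mass to every centre within graph distance
$\lfloor M/2\rfloor$ of it. Its cluster has at least $n\ge M$ spheres, so $x$
sends out at least $M/2$. The points that send mass to a given centre are
pairwise within graph distance $M$. By the claim and (iii), there are at most
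$3(4L)^d+1$ of them. Hence (\ref{mtp}) gives
$$\frac M2\,\py^0(0\in S)\le3(4L)^d+1.$$
Adding the probability that $0$ is not regular completes the
proof.\hfill$\Box$

\paragraph{Remark -- extra randomness.}
Theorems~\ref{main}, \ref{digits} and~\ref{formula} remain true if the centres
carry independent identically distributed labels, invariance refers to the
labelled process, and $f$ or $f_L$ may read the labels of the points it uses.
The integrations above are simply carried out with the labels held fixed.

\section{Construction}\label{construction}

We now describe the process of Theorem~\ref{sharp}. The facts needed for the
description to make sense are proved in Section~\ref{proof}. Let
$\mu=\sqrt3/2$, let $\beta>0$ be a small absolute constant, and put
$\gamma=\beta^2$. The dimension $d$ is large in terms of $\beta$. Constants
implicit in $O(\cdot)$ do not depend on $d$ or $\beta$.

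The starting point is the following feature of high dimension. The Poisson
point nearest to a given location lies at distance almost exactly $1$, and
these displacements are almost orthogonal for different locations. So the
points nearest to two locations at distance $t$ are about $\sqrt{2+t^2}$
apart. Along a lattice path with unit steps, spheres of radius about $\mu$
can therefore touch consecutively and overlap nowhere.

\subsection*{Frames}

The points of $10\zd$ are called \dof{junctions}; they are joined by the usual
edges of length $10$. The edge from $u$ to $u+10e$ carries twelve
\dof{sites}: the points $u+je$ for $j\in\{0,\ldots,10\}\setminus\{5\}$, and the
two \dof{twins} $u+(5\pm\beta)e$. The \dof{star} of a junction is the set of
sites on its $2d$ edges.

A \dof{frame} is a map $\Phi:\rd\to\rd$ such that $\Phi(v)-v$ is Lipschitz with
constant at most $\gamma/100$. The \dof{frame of a point} $a$ is
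$v\mapsto a+v$. Given a frame and a site $v$, let $y_v$ be the point of $\Pi$
nearest to $\Phi(v)$, and put $\xi_v=y_v-\Phi(v)$. A junction is \dof{good} if,
for all distinct $v,v'$ in its star and all coordinate vectors $e_i$,
\begin{equation}\label{good}
\begin{gathered}
\big||\xi_v|-1\big|\le\gamma,\qquad \Pi\cap B(y_v,0.95)=\{y_v\},\\
|\langle\xi_v,e_i\rangle|\le\gamma,\qquad
|\langle\xi_v,\xi_{v'}\rangle|\le\gamma.
\end{gathered}
\end{equation}
Otherwise it is \dof{bad}. When discussing sets of junctions we identify
$10\zd$ with $\zd$ and measure diameters in the supremum norm. A \dof{bad
cluster} is a component of the set of bad junctions, where two junctions
count as neighbours if they are corners of a common two-dimensional unit
square. For good junctions, connectedness refers to the usual edges.

\subsection*{Links}

Consider an oriented edge with good endpoints, direction $e$ and midpoint
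$m$. Choose a unit vector $\nu$ orthogonal to $e$ and to the vectors
$\Phi(v)-\Phi(m)$ and $\xi_v$ for all twelve sites $v$ of the edge, as a fixed
measurable function of these $25$ vectors. The \dof{needle} of the edge is
$$N=\big\{\Phi(m)+1.05\,\nu+\tau e+\zeta:\ |\tau|\le20\beta,\ \zeta\perp e,\
|\zeta|\le\gamma\big\}.$$
If the $0.95$-neighbourhood of $N$ contains exactly one point of $\Pi$, and
that point lies in $N$, we call it the \dof{spare} of the edge.

A \dof{link} on the edge is a sequence $z_0,\ldots,z_{10}$ in which $z_j=y_v$
for the site $v$ at distance $j$ from the start when $j\ne5$, while $z_5$ is
either $y_v$ for one of the twins $v$, or the spare. We give the points of a
link radii that make consecutive spheres touch. The \dof{offset} of a
junction $u$ is the radius at $y_u$ minus $\mu$. By (\ref{alt}), crossing a
link increases the offset by its \dof{shift} $A(z_0,\ldots,z_{10})$.

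One twin gives a shift in $[\beta,2\beta]$ and the other a shift in
$[-2\beta,-\beta]$ (Lemma~\ref{geometry}). To \dof{centre} an edge is to use
the negative shift if the current offset is non-negative, and the positive
shift otherwise. This keeps the offset in $[-2\beta,2\beta]$.

A self-avoiding path of good junctions is \dof{$\delta$-tunable} if, for all
$s,s'\in[-2\beta,2\beta]$, links can be chosen on its edges so that, starting
from offset $s$, all offsets lie in $[-11\beta,11\beta]$ and the last is
within $\delta$ of $s'$.

\subsection*{Cubes}

We use the scales
\begin{gather*}
L_k=(k!)^3,\qquad M_k=k^2L_k,\qquad h_k=L_k/k^2,\qquad w_k=k^2,\\
\ell_k=\big\lfloor(h_k/200w_k)^d\big\rfloor,\qquad
\delta_k=\beta\,2^{-c_1\ell_k},
\end{gather*}
where $c_1$ is the constant of Lemma~\ref{tuning}. Only levels $k\ge k_0$ are
used, where $k_0=k_0(d)$ is large; in particular
$\sum_{k\ge k_0}\delta_k\le\beta$.

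A point $x\in\Pi$ is \dof{$k$-marked} if $\Pi$ meets the half-ball
$\{x+y:|y|<1/M_k,\ y_1>0\}$. It is a \dof{$k$-anchor} if it is the only
$k$-marked point in $B(x,M_k)$. A \dof{$k$-cube} with anchor $a$ is a cube of
the grid $a+L_k\zd$ that lies both in the Voronoi cell of $a$ among the
$k$-anchors and in $B(a,kM_k)\setminus B(a,L_k)$. Distinct $k$-cubes have
disjoint interiors.

The \dof{depth} of a point in a $k$-cube $Q$ is its supremum-norm distance
from the complement of $Q$, divided by $h_k$. Let $Q[t]$ be the set of points
of depth at least $t$. The \dof{children} of $Q$ are the $(k-1)$-cubes
contained in $Q[5]$; a $k_0$-cube has none. The \dof{yard} of $Q$ is
$$Q[4]\setminus\bigcup_{P\text{ a child of }Q}P[1].$$

Below, each unspecified choice is made by a fixed rule in coordinates
relative to the anchor, so that the construction commutes with translations.

\subsection*{Trunks}

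Work in the frame of the anchor of a $k$-cube $Q$. Call $Q$ \dof{sound} if no
bad cluster of diameter at least $w_k$ meets it. A \dof{$k$-block} is a cube
of junctions of side $2w_k$. Its \dof{giant} is the union of those components
of the good junctions in the block that have diameter at least $w_k$.

If $Q$ is sound, the giants of all the $k$-blocks in its yard form a
connected graph. Choose a rooted spanning tree of this graph, called the
\dof{trunk} of $Q$. Give the root offset $0$, and centre the edges
successively, moving away from the root.

\subsection*{Connectors}

Let $Q$ be a sound $(k+1)$-cube with anchor $a'$, and let $P$ be a child of
$Q$ with anchor $a$. We first interpolate between their two lattices. Let
$\sigma\in[0,10)^d$ be congruent to $a-a'$ modulo $10\zd$. Let $\chi$ equal $0$
at depths at most $2$ in $P$, equal $1$ at depths at least $3$, and be linear
in the depth in between. Put
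\begin{equation}\label{bent}
\Phi(v)=a'+v+\chi(a'+v)\,\sigma.
\end{equation}
This is a frame, since $|\sigma|/h_k\le\gamma/100$. At depths below $2$ it is
the frame of $a'$. At depths above $3$ it is the frame of $a$, up to a
relabelling of the sites by a lattice translation. The depth of a junction
$v$ means the depth of $a'+v$ in $P$.

Next choose a self-avoiding path in the coarser grid $10w_k\zd$ of junctions,
called the \dof{plan}. It starts near the middle of a face of $P$, at a depth
in $[0.4,0.6]$, and runs straight inwards. It then sweeps, layer by layer,
through a box of more than $\ell_k$ grid points with depths in $[2,3]$.
Finally it continues straight inwards to a depth in $[4.4,4.6]$. The
\dof{tube} is the union of the $k$-blocks centred at all the junctions along
the plan.

If, in the frame (\ref{bent}), no bad cluster of diameter at least $w_k$ meets
the tube, choose a self-avoiding path $\pi$ of good junctions in the tube from
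its first block to its last. This choice depends only on which junctions of
the tube are good. We say that $P$ is \dof{attached} if $P$ is sound, there is
no such bad cluster, and every subpath of $\pi$ with at least $\ell_k$ edges
is $\delta_k$-tunable.

In that case $\pi$ starts on the trunk of $Q$ and ends on the trunk of $P$.
Stop it at its first visit to the trunk of $P$, and then discard everything
before its last visit to the trunk of $Q$. What remains is the \dof{connector}
of $P$. It has at least $\ell_k$ edges.

\subsection*{Definition of $\Lambda$}

By induction on the level, we define a connected family $T(Q)$ of spheres for
each sound cube $Q$. Begin with the spheres on the trunk of $Q$, and then
treat each attached child $P$, of level $k$ say, as follows. Its connector
starts at a junction with some offset $s$ on the trunk of $Q$. It ends at a
junction with some offset $s'$ in $T(P)$. Both junctions are on trunks, so
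$s,s'\in[-2\beta,2\beta]$. Tune the connector so that it arrives with offset
$s'+\eta$, where $|\eta|\le\delta_k$. Then add $\eta$ to the radii in $T(P)$ at
even distance from the arrival point, and subtract $\eta$ from those at odd
distance. This preserves all contacts in $T(P)$. Include the spheres of the
connector and the adjusted family $T(P)$ in $T(Q)$.

Let $r_x^{(k)}$ be the radius of $x$ in $T(Q)$ if $x$ is a centre of $T(Q)$ for
some sound $k$-cube $Q$, and let $r_x^{(k)}=0$ otherwise. The radii of
$\Lambda$ are
$$r_x=\lim_{k\to\infty}r_x^{(k)}.$$

\section{Proof of Construction}\label{proof}

We deal in turn with the local geometry, the supply of good junctions, the
tuning of long paths, and the nesting of the cubes.

\subsection*{Geometry of links}

\begin{lemma}\label{geometry}
If $\beta$ is small enough, the following hold in every frame.
\begin{enumerate}
\item On an edge with good endpoints, the two twins give one shift in
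$[\beta,2\beta]$ and one in $[-2\beta,-\beta]$.
\item Take a tree of good junctions with one link on each edge, and suppose
that all offsets lie in $[-12\beta,12\beta]$. Then all radii lie in
$[0.85,0.91]$, any two centres not consecutive in a link are more than $1.9$
apart, and no sphere contains another point of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{pf}
If $v,v'$ are distinct sites in the star of a good junction, then $v-v'$ has
at most two non-zero coordinates and norm at most $20$. So (\ref{good}) gives
\begin{equation}\label{dist1}
|y_v-y_{v'}|^2=2+|v-v'|^2+O(\gamma).
\end{equation}
Similarly, if $p$ is a point of a needle with parameter $\tau$, and $v$ is a
site on the same edge, then by the choice of $\nu$,
\begin{equation}\label{dist2}
|p-y_v|^2=2.1025+|m+\tau e-v|^2+O(\gamma).
\end{equation}
Hence every step of a link other than the fifth and sixth has length
$\sqrt3+O(\gamma)$, and the shift equals
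\begin{equation}\label{shift}
\sqrt{b+(1-\tau)^2}-\sqrt{b+(1+\tau)^2}+O(\gamma)
=-\frac{2\tau}{\sqrt{b+1}}+O(\beta^2).
\end{equation}
Here $b=2$ and $\tau=\pm\beta$ for a twin, while $b=2.1025$ for a spare. This
proves (i).

In (ii), the radius at a spare is
$\sqrt{3.1025}-\mu+O(\beta)=0.895\ldots+O(\beta)$, and every other radius is
$\mu+O(\beta)$. Two non-consecutive sites used in the same star are at least
$\sqrt2$ apart, so by (\ref{dist1}) their points are at least $2-O(\gamma)$
apart. A spare and the other points of its link are handled by (\ref{dist2}).
In all remaining cases the two centres lie within $1.1$ of the images under
$\Phi$ of two sites or midpoints at distance at least $5$. Finally, no centre
that is used has another point of $\Pi$ within distance $0.95$.
\end{pf}

\subsection*{Percolation}

\begin{lemma}\label{bad}
For all large $d$, in any fixed frame and for any $w\ge20$, a given junction
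lies in a bad cluster of diameter at least $w$ with probability at most
$e^{-w}$.
\end{lemma}

\begin{pf}
Put $\rho=1+\gamma^2/20$. If a junction is bad, then one of the following
occurs for the images $p=\Phi(v)$ and $p'=\Phi(v')$ of two distinct sites in
its star. Each event is listed with a bound on its probability, obtained from
the Mecke formula.
\begin{enumerate}
\item $B(p,\rho)$ contains no point of $\Pi$, or $B(p,1-\gamma)$ contains one:
$e^{-\rho^d}+(1-\gamma)^d$.
\item A point in $B(p,\rho)$ has another point within distance $0.95$:
$(0.95\rho)^d$.
\item A point lies in both $B(p,\rho)$ and $B(p',\rho)$:
$(\rho^2-\beta^2/4)^{d/2}$, because $|p-p'|\ge\beta$.
\item A point $y\in B(p,\rho)$ has $|\langle y-p,e_i\rangle|>\gamma$ for some
$i$, or has $|\langle y-p,y'-p'\rangle|>\gamma$ for another point
$y'\in B(p',\rho)$: $(2d+2)\rho^{2d}e^{-\gamma^2d/4}$.
\end{enumerate}
For (iv) we used that the proportion of the unit ball outside a central slab
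of half-width $t$ is at most $2(1-t^2)^{d/2}$, with $t=\gamma/\rho^2$. All four
bounds are exponentially small in $d$, and a star has $O(d)$ sites. So a
junction is bad with probability $q$ exponentially small in $d$.

The state of a junction $u$ depends only on $\Pi\cap B(\Phi(u),13)$. Thus, in
the units of $\zd$, junctions at pairwise Euclidean distances at least $3$
have independent states. Suppose that $u_0$ lies in a bad cluster of diameter
at least $w$, and take a path in the cluster from $u_0$ to distance at least
$w/2$. Let $u_{i+1}$ be the vertex that follows its last visit to $B(u_i,3)$.
This produces bad junctions $u_0,\ldots,u_m$ with $m=\lceil w/20\rceil$, at
pairwise distances at least $3$ and consecutive distances at most $5$. A
Euclidean ball of radius $5$ about a junction contains at most $(2d+1)^{25}$
junctions. So the probability is at most $((2d+1)^{25}q)^m$, which is at most
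$e^{-w}$ when $d$ is large.
\end{pf}

The parity argument in the next proof is taken from Tim\'ar \cite{timar}.

\begin{lemma}\label{box}
Let $D$ be a box of junctions with all sides at least $w$, which meets no bad
cluster of diameter at least $w$. Then $D$ contains a connected set of good
junctions of diameter at least $w$, and any two such sets are joined by a path
of good junctions in $D$.
\end{lemma}

\begin{pf}
A two-dimensional square of side $w$ in $D$ is not crossed by a bad cluster
in one direction, so by planar duality it is crossed by a good path in the
other. This gives the first statement.

Suppose that two such sets $G,G'$ are not joined. Pick $u\in G$ and
$u'\in G'$, and let $S$ be a minimal set of bad junctions separating $u$ from
$u'$ in $D$. We claim that $S$ lies in a single bad cluster. If not, split it
into non-empty parts $S_1,S_2$ so that no unit square meets both. By
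minimality there are paths $\pi_1,\pi_2$ in $D$ from $u$ to $u'$ that avoid
$S_2$ and $S_1$ respectively. As edge sets modulo $2$, the sum $\pi_1+\pi_2$ is
a sum of unit squares of $D$. Let $\Sigma_1$ be the sum of those that meet
$S_1$, and $\Sigma_2$ the sum of the rest. Then
$\pi_1+\Sigma_1=\pi_2+\Sigma_2$. The left side avoids $S_2$ and the right side
avoids $S_1$. This edge set has odd degree only at $u$ and $u'$, so it contains
a path between them that avoids $S$, a contradiction.

Hence the smallest box $R$ containing $S$ has all sides less than $w$. Then
$D\setminus R$ is connected and meets both $G$ and $G'$, so $S$ does not
separate $u$ from $u'$ after all.
\end{pf}

\subsection*{Tuning}

Fix a frame and a finite set of junctions. For each site $v$ in their stars,
grow a ball about $\Phi(v)$ until it hits a point of $\Pi$ or reaches radius
$1+\gamma$. If it hits a point, reveal also $\Pi\cap B(y_v,0.95)$. Let
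$\mathcal F$ be the information so revealed. It determines which of the
junctions are good. The explored region is a stopping set, so given
$\mathcal F$ the points outside it form a Poisson process \cite{zuyev}.

\begin{lemma}\label{tuning}
There is $c_1=c_1(d)>0$ such that the following holds for all large $\ell$,
uniformly in the frame. Let $\pi$ be an $\mathcal F$-measurable self-avoiding
path with $\ell$ edges, made of good junctions from the given set. Given
$\mathcal F$, it is $\beta2^{-c_1\ell}$-tunable with probability at least
$1-e^{-c_1\ell}$.
\end{lemma}

\begin{pf}
Centre the edges of $\pi$, starting from offset $0$, and call the resulting
links the reference links. If the $i$th edge has a spare, let $X_i$ be the
change in its shift when the reference link is replaced by the link through
the spare. Otherwise let $X_i=0$.

We first show that, given $\mathcal F$, the $X_i$ are independent and
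\begin{equation}\label{density}
\py(X_i\in E\mid\mathcal F)\ge c\,|E|\quad\text{for Borel }
E\subseteq[-12\beta,12\beta].
\end{equation}
The needle $N$ of an edge of $\pi$ is $\mathcal F$-measurable. For a site $v$
of that edge, it is at distance at least $1.05-\gamma$ from $\Phi(v)$, and by
(\ref{dist2}) at distance at least $1.4$ from $y_v$. The region explored for
any other site lies within distance $2$ of its image, which is more than
$4.9$ from $\Phi(m)$. The $0.95$-neighbourhood of $N$ lies within $2.1$ of
$\Phi(m)$. So $N$ is unexplored, and its neighbourhood contains no revealed
point. The neighbourhoods for different edges are disjoint, which gives the
independence. Also, the spare exists and lies in $dp\subset N$ with conditional
probability at least $c\,dp$. For fixed $\zeta$, the shift is a $2$-Lipschitz
function of $\tau$, and by (\ref{shift}) its range contains
$[-14\beta,14\beta]$. The reference shift lies in $[-2\beta,2\beta]$, so
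(\ref{density}) follows.

Now let $\delta=\beta2^{-c_1\ell}$ and $I=[-6\beta,6\beta]$, and define
$$E_0=(-\delta/2,\delta/2),\qquad
E_i=E_{i-1}\cup\big((E_{i-1}+X_i)\cap I\big).$$
By induction, each point of $E_i$ is within $\delta/2$ of the sum of a
subsequence of $X_1,\ldots,X_i$ whose partial sums all lie within $\delta/2$ of
$I$. Put $p_i=|E_i|/|I|$, and condition on $\mathcal F$ and
$X_1,\ldots,X_{i-1}$. By (\ref{density}), each $z\in I\setminus E_{i-1}$ enters
$E_i$ with probability at least $c|E_{i-1}|$. So the increment $p_i-p_{i-1}$
has mean at least $c\,p_{i-1}(1-p_{i-1})$. It is never more than
$\min(p_{i-1},1-p_{i-1})\le2p_{i-1}(1-p_{i-1})$. Therefore, for some
$\alpha=\alpha(d)\in(0,1)$, it is at least $\alpha p_{i-1}(1-p_{i-1})$ with
probability at least $\alpha$. When this happens the odds $p/(1-p)$ are
multiplied by at least $1+\alpha$, and they never decrease.

By the Chernoff bound, with probability at least $1-e^{-\alpha\ell/8}$ the
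odds grow in total by a factor of at least $(1+\alpha)^{\alpha\ell/2}$. They
start above $2^{-c_1\ell}/12$. If $c_1$ is small and $\ell$ is large, they end
above $24\cdot2^{c_1\ell}$, which gives $|I\setminus E_\ell|<\delta/2$. Then
every $z\in I$ is within $\delta/2$ of $E_\ell$, and so within $\delta$ of the
sum of a subsequence as above.

Given $s,s'\in[-2\beta,2\beta]$, let $t$ be the total shift of the reference
links, and take $z=s'-s-t\in I$. Use spares on the edges of the corresponding
subsequence, and reference links elsewhere. Starting from $s$, the last offset
is within $\delta$ of $s'$, and no offset exceeds
$2\beta+2\beta+6\beta+\delta\le11\beta$ in absolute value.
\end{pf}

\subsection*{Assembly}

\begin{lemma}\label{assembly}
Trunks and connectors have the properties stated in
Section~\ref{construction}. For each $k$, the radii $r^{(k)}_x$ satisfy the
hard sphere condition.
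\end{lemma}

\begin{pf}
Suppose that two $k$-blocks differ by a unit translation and meet no bad
cluster of diameter at least $w_k$. By Lemma~\ref{box} their giants are
connected sets, and by the same lemma applied to the intersection of the
blocks, the giants meet. This gives the existence of the path $\pi$ in a tube.
It also shows that the graph defining a trunk is connected. Indeed, the cubes
removed from a yard are separated from one another and from its outer boundary
by at least $h_{k-1}$, which is much greater than $w_k$. So any block in the
yard can be moved to any other by unit translations within the yard.

Let $P$ be an attached child, of level $k$, of $Q$. The initial part of $\pi$,
up to distance $w_{k+1}$ from its start, lies in the $(k+1)$-block centred at
the start. This block has depths in $[0.3,0.7]$, so it lies in the yard of
$Q$, where (\ref{bent}) is the frame of the anchor of $Q$. Hence the start of
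$\pi$ is in the giant of the block, and so on the trunk of $Q$. In the same
way the end of $\pi$ is on the trunk of $P$. The connector therefore runs from
depth at most $1$ to depth at least $3.9$. Removing the block centred at a
grid point of the plan with depth in $[2,3]$ separates these two parts of the
tube. There are more than $\ell_k$ such blocks, and they are disjoint, so the
connector has at least $\ell_k$ edges.

The connector of $P$ stays at depths in $[0.3,4.7]$. So it is far from the
children of $P$ and from everything in other children of $Q$, and it meets the
two trunks only at its endpoints. By induction, the edges underlying $T(Q)$
form a tree. Moreover, any two of them that pass within distance $5$ of each
other are edges of a common frame in which their endpoints are good. For a
connector edge and a trunk edge this frame is (\ref{bent}). Each offset is at
most $11\beta$ in absolute value when first assigned, and later adjustments
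total at most $\sum\delta_k\le\beta$. The proof of Lemma~\ref{geometry}(ii)
involves only two edges at a time, so its conclusion holds for $T(Q)$.
Finally, the spheres of $T(Q)$ lie in the interior of $Q$, so those from
different $k$-cubes are disjoint.
\end{pf}

\begin{lemma}\label{nested}
Almost surely, for all large $k$ there is a sound $k$-cube $Q_k$ with
$0\in Q_k[6]$, and $Q_k$ is an attached child of $Q_{k+1}$.
\end{lemma}

\begin{pf}
A typical point is $k$-marked with probability $(\frac12+o(1))M_k^{-d}$ as
$k\to\infty$. By the Mecke formula, the probability that it is marked and has
another marked point within distance $M_k$ is at most
$(\frac14+o(1))M_k^{-d}$. So the $k$-anchors have intensity at least
$\lambda M_k^{-d}/5$. A ball of radius $M_k/2$ contains at most one anchor,
and hence contains one with probability at least $2^{-d}/5$. These events are
independent for balls whose centres are $4M_k$ apart. Thus $B(0,kM_k/2)$
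contains an anchor with probability at least $1-e^{-ck}$.

The Voronoi cell $V$ of an anchor $a$ is convex and contains $B(a,M_k/2)$.
Shrinking it about $a$ by the factor $1-2\sqrt d\,L_k/M_k$ gives a set whose
$\sqrt d\,L_k$-neighbourhood lies in $V$. So the grid cubes contained in
$V\setminus B(a,L_k)$ cover all but a proportion $C/k^2$ of $V$. Passing from
a cube $Q$ to $Q[6]$ loses a further proportion $C/k^2$. By stationarity, $0$
lies in $Q[6]$ for some $k$-cube $Q$ with probability at least $1-C/k^2$. By
the Borel--Cantelli lemma, $Q_k$ exists for all large $k$. It is a child of
$Q_{k+1}$, because $L_k\le h_{k+1}$.

To handle the dependence between the anchors and the other points, we take a
union bound over all possible anchors. Consider points $a,a'\in\Pi$, equal or
not, in $B(0,Ck^6L_k)$. Let $P$ be the cube of the grid $a+L_k\zd$ containing
$0$, and suppose that $P$ is at distance at least $L_k$ from both points.
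These data determine the frame of $a$, the frame (\ref{bent}) and the tube.
The conditions for $P$ to be sound and attached involve only the points of
$\Pi$ within distance $Cw_k$ of $P$, so they are unaffected by adding $a$ and
$a'$ to the process. Apply the Mecke formula, then Lemma~\ref{bad} to each
junction, and Lemma~\ref{tuning} to each subpath of $\pi$ with at least
$\ell_k$ edges. The expected number of pairs $a,a'$ for which one of the
conditions fails is at most
$$C(k^6L_k)^{2d}\big(L_k^de^{-w_k}+L_k^{2d}e^{-c_1\ell_k}\big).$$
This is summable, since $\log L_k\le3k\log k$ and $w_k=k^2$. Another
application of the Borel--Cantelli lemma finishes the proof.
\end{pf}

\subsection*{Proof of Theorem~\ref{sharp}}

Work on the event of Lemma~\ref{nested}, and fix $x\in\Pi$. Since
$h_k\to\infty$, we have $x\in Q_k[5]$ for all large $k$. The trunk of $Q_{k+1}$
and the connectors of its children use no point of $Q_k[5]$. So either $x$
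belongs to $T(Q_k)$, and its radius is adjusted by at most $\delta_k$ at the
next level, or $r_x^{(k)}=r_x^{(k+1)}=0$. Hence the limit $r_x$ exists, and
for all large $k$,
\begin{equation}\label{rate}
|r_x-r_x^{(k)}|\le\sum_{j\ge k}\delta_j\le2^{-c_1\ell_k}.
\end{equation}
The hard sphere condition passes to the limit, by Lemma~\ref{assembly}. The
construction is deterministic and commutes with translations, so $\Lambda$ is
a factor of $\Pi$. For large $k$, the contacts of $T(Q_k)$ persist at all
later levels, and therefore in $\Lambda$. The sets of centres of the families
$T(Q_k)$ are connected and strictly increasing, so $\Lambda$ percolates almost
surely.

It remains to bound the windows. The $k$-cubes that meet a given set, and
their anchors, are determined by the points within distance $CkM_k$ of the
set. The family $T(Q)$ is determined by the points within distance $Cw_k$ of
$Q$, together with $Q$, the lower-level cubes inside it, and their anchors. So
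$r_x^{(k)}$ is a function of $\Pi_{x,R_k}$, where $R_k=Ck^3L_k$ for a fixed
$C$. For $R_k\le L<R_{k+1}$ define $f_L(\Pi_{x,L})=r_x^{(k)}$. In this range
$L\le Ck^6L_k$, and so
$$c_1\ell_k\ge c\,\frac{L_k^d}{k^{4d}}\ge c\,\frac{L^d}{k^{10d}}.$$
Since $\log L\ge3\log k!$, we have $k/\log L\to0$. Thus
$c_1\ell_k\ge L^d/(\log L)^{10d}$ for large $L$, and (\ref{rate}) gives the
stated accuracy.\hfill$\Box$

\section*{Open Problems}

\begin{enumerate}
\item Is there any percolating Poisson hard sphere process in dimension $2$ or
$3$? By Theorem~\ref{digits}, an invariant example cannot come from a local
description of the radii.
\item Can the logarithmic factor in Theorem~\ref{sharp} be removed? If not,
which functions $n(L)$ are attainable?
\item Can an invariant Poisson hard sphere process percolate if its
restrictions to any two sets at distance greater than some fixed constant are
independent? Such a process need not be a function of its centres, so
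Theorem~\ref{main} does not apply.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{blps} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm.
Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9 (1999),
29--66.

\bibitem{chr} C.~Cotar, A.~E.~Holroyd and D.~Revelle. A percolating hard sphere
model. \emph{Random Structures Algorithms} 34 (2009), 285--299.

\bibitem{cdg} D.~Coupier, D.~Dereudre and J.-B.~Gou\'er\'e. Absence of
percolation for infinite Poissonian systems of stopped paths.
arXiv:2409.15824.

\bibitem{cdl} D.~Coupier, D.~Dereudre and S.~Le Stum. Absence of percolation
for Poisson outdegree-one graphs. \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 56 (2020), 1179--1202.

\bibitem{dacunha} A.~da Cunha, F.~d'Amore, F.~Giroire, H.~Lesfari, E.~Natale
and L.~Viennot. Revisiting the random subset sum problem. arXiv:2204.13929.

\bibitem{dl} D.~J.~Daley and G.~Last. Descending chains, the lilypond model,
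and mutual-nearest-neighbour matching. \emph{Adv. in Appl. Probab.} 37 (2005),
604--628.

\bibitem{el} S.~Ebert and G.~Last. On a class of growth-maximal hard-core
processes. arXiv:1303.2092.

\bibitem{hm} O.~H\"aggstr\"om and R.~Meester. Nearest neighbor and hard sphere
models in continuum percolation. \emph{Random Structures Algorithms} 9 (1996),
295--315.

\bibitem{hp} A.~E.~Holroyd and Y.~Peres. Trees and matchings from point
processes. \emph{Electron. Comm. Probab.} 8 (2003), 17--27.

\bibitem{hkpv} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag.
\emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}.
American Mathematical Society, 2009.

\bibitem{lp} G.~Last and M.~D.~Penrose. Percolation and limit theory for the
Poisson lilypond model. \emph{Random Structures Algorithms} 42 (2013),
226--249.

\bibitem{lpbook} G.~Last and M.~Penrose. \emph{Lectures on the Poisson
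Process}. Cambridge University Press, 2017.

\bibitem{lueker} G.~S.~Lueker. Exponentially small bounds on the expected
optimum of the partition and subset sum problems. \emph{Random Structures
Algorithms} 12 (1998), 51--62.

\bibitem{timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{zuyev} S.~Zuyev. Stopping sets: gamma-type results and hitting
properties. \emph{Adv. in Appl. Probab.} 31 (1999), 355--366.

\end{thebibliography}

\end{document}
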